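\documentclass[10pt,a4paper]{article}

\usepackage{fullpage,amsthm,amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\II}{\mathbb{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\Cov}{\mathsf{C}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\Hy}{\mathsf{H}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\patch}{\mathsf{patch}}
\newcommand{\linv}{\mathsf{linv}}
\newcommand{\hcomp}{\mathsf{hcomp}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
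\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Constructive Hypersheaf Models of Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The sheaf condition can be extended from sets to spaces in two ways. One may ask that compatible data on a covering can be patched. One may also ask this for Verdier's \emph{hypercoverings}~\cite{SGA4}, in which the intersections are covered again, and so on in every dimension. The second condition underlies the homotopy theory of Joyal's letter to Grothendieck~\cite{Joyal} and of Jardine~\cite{Jardine}, where a map is a weak equivalence when it induces isomorphisms on all sheaves of homotopy groups. The two conditions agree for truncated objects but not in general~\cite{DHI,Lurie}, and the objects satisfying the second are called \emph{hypersheaves}. In type theory the difference is \emph{Whitehead's principle}: a type is contractible as soon as all its truncations are~\cite[Section~8.8]{HoTT}. The classical construction of hypersheaves reduces a proper class of conditions to a set, by a cardinality argument in the style of Bousfield~\cite{Bousfield} which uses the axiom of choice.

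In a classical metatheory both notions give models of univalent type theory, by the work of Shulman~\cite{Shulman19}. With Joyal's letter as a motivation, Coquand, Ruch and Sattler~\cite{CRS} gave a \emph{constructive} sheaf model over any site, with univalent universes and higher inductive types. Coquand, H\"ofer and Sattler~\cite{CHS} extended it to categories internal to cubical sets. These models impose descent for a given small family of covers, and Whitehead's principle can fail in them (Proposition~\ref{fails}). To reach Joyal's theory one needs the \emph{join} of all truncation modalities. Rijke, Shulman and Spitters~\cite{RSS} construct meets of accessible modalities, but joins only in special cases. Milner~\cite{Milner}, following Anel and Barton~\cite{AB}, obtains this particular join from forms of countable choice, a principle that fails in sheaf models. Sattler has announced a constructive model of spaces~\cite{Sattler25}, which corresponds to the trivial site.

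We construct hypersheaf models over every site, predicatively and without any form of choice.

\begin{maintheorem}
Consider the sheaf model of~\cite{CRS} over a site, or the cobar model of~\cite{CHS} over a cubical category localized at an accessible lex modality. It has a unique submodel defined by a lex modality such that
\begin{enumerate}[label=(\roman*)]
\item it has the same $n$-types as the given model for every $n$, and
\item it satisfies Whitehead's principle.
\end{enumerate}
The modality preserves every universe. The submodel has univalent universes closed under higher inductive types. Its types are the fibrations of a Quillen model structure in which a map between fibrant cubical presheaves is a weak equivalence exactly if it induces isomorphisms on all homotopy sheaves.
\end{maintheorem}

This is a case of a more general result. The models of~\cite{CRS} come from filtered families of descent data operations. We replace these by \emph{familial} modalities, a class which contains the sheaf modalities above and all accessible modalities. We show that this class is closed under all small meets and joins, and that each of its lex members gives a model. Along the way we remove the filteredness hypothesis from~\cite[Theorem~1.15]{CRS}, and we confirm the description of the injective model structure expected in~\cite[Section~5]{CRS}.

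The cardinality argument is replaced by the following observation. In a cubical model, an element of a higher inductive type generated by $A$ is a \emph{small} tree with leaves in $A$, however large $A$ is. A proof that $A$ is connected therefore determines a sequence of small trees, each contracting the leaves of the previous one. These sequences form a small presheaf, and they play the role of hypercoverings.

We first introduce familial operations and explain how they present modalities. We then prove the closure properties, of which the existence of joins is the main one. Next we describe the model of type theory and the model structure associated to a lex familial modality. The last part applies this to hypersheaves.

\section{Abstract notion of patching}

We work in CZF with a cumulative hierarchy of universes~\cite{Aczel}, and every presheaf lies in one of them. \emph{Small} refers to the first universe. All hypotheses and conclusions come with their witnesses. The symbol $=$ denotes strict equality, and $\Path(a,b)$ is the path type. A type $Z$ is \emph{$A$-null} if the constant map $Z\to Z^A$ is an equivalence.

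\subsection{Cubical models}

We fix a cubical model in the sense of~\cite[Section~2.1]{CRS}. It consists of the presheaves on a small category, a small interval $\II$ with connections, and a small classifier $\Phi$ of levelwise decidable cofibrations. For sheaves on a site $\CC$, the category is the product of $\CC$ with a cube category. We write $c,c'$ for its objects and $\yo c$ for the representable presheaves. A \emph{family} over a presheaf $\Gamma$ is a presheaf on its category of elements. A \emph{type} is a family with a filling operation. We use the following known results.

\begin{enumerate}[label=(\Alph*)]
\item\label{A} Types form a model of univalent type theory with higher inductive types, whose eliminators compute strictly on all constructors. A family with homogeneous composition and transport is a type~\cite{CCHM,OP,CHM}. The families over $\Gamma$ with homogeneous composition are the closed types of the cubical model of presheaves over $\Gamma$.

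\item\label{B} Presheaves carry a right proper Quillen model structure. Its cofibrations are the maps classified by $\Phi$, its fibrations and trivial fibrations are the projections of types and of contractible types, and $\Gamma\times\II$ is a cylinder on $\Gamma$. See~\cite{Sattler17,Boulier} and~\cite[Section~5]{CRS}, and~\cite{Swan} for the factorizations without choice.

\item\label{C} For a modality $L$, a type $A$ is connected (that is, $LA$ is contractible) exactly if all modal types are $A$-null. A type is modal exactly if it is null for all connected types. The modality is lex exactly if path types of connected types are connected. In this case $L$ commutes with path types and fibers, it preserves $n$-types, and connected maps satisfy 2-out-of-3~\cite[Sections~1 and~3.1]{RSS}.
\end{enumerate}

\subsection{Familial operations}

An \emph{operation} $F$ assigns to each family $Z$ over $\Gamma$ a family $FZ$ over $\Gamma$, functorially in $Z$ and commuting with substitution. In particular $F$ acts on maps that depend on variables, and so it preserves homotopies. We do not ask that it sends types to types. Natural transformations between operations are required to commute with substitution.

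We call $J=F\Unit$ the presheaf of \emph{shapes}. The shape of $x:FZ$ is its image in $J$. For $z:Z$, applying $F$ to $z:\Unit\to Z$ defines a map
\[
\kappa:J\times Z\longrightarrow FZ .
\]
The next definition adapts familial representability~\cite{CJ} to this setting.

\begin{definition}
An operation $F$ is \emph{familial} if $J$ is small and, for each $j$ in $J(c)$, we are given a small family $K_j$ over $\yo c$ with a bijection
\[
\{x\in (FZ)(\id_c)\mid x\text{ has shape }j\}\ \cong\ \{\text{maps }K_j\to Z\}
\]
natural in the family $Z$ over $\yo c$, of any size.
\end{definition}

Presenting $K_j$ by generators and relations, this says that an element of $(FZ)\gamma$ of a given shape is a small collection of elements $z_l$ in $Z(\gamma f_l)$, subject to a small set of equations $z_lg=z_{l'}g'$. We may therefore assume that $F$ preserves each universe.

By the Yoneda lemma, an arrow $f:c'\to c$ induces a map $K_{jf}\to K_j$ over $\yo f$, functorially in $f$. These squares need \emph{not} be pullbacks. For this reason familial operations are more general than polynomial ones.

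\begin{lemma}\label{generic}
Let $F$ be familial and $j:\Gamma\to J$. There is a family $K_j$ over $\Gamma$ such that sections of $FZ$ of shape $j$ correspond naturally to maps $K_j\to Z$. It is small if $\Gamma$ is small.
\end{lemma}

\begin{proof}
Take the colimit over $\Gamma$ of the presheaves $K_{j\gamma}$, indexed by the category of elements $\gamma$ of $\Gamma$.
\end{proof}

\begin{lemma}\label{closure}
If $B$ is a small family over a small presheaf $N$, then $Z\mapsto\sum_{n:N}Z^{Bn}$ is familial. Familial operations are closed under composition, small disjoint unions and small strict limits.
\end{lemma}

\begin{proof}
The first statement and the case of disjoint unions are immediate. By Lemma~\ref{generic}, a shape of $FF'$ is a shape $j$ of $F$ together with a map $j'$ from the total presheaf of $K_j$ to $J'$. It is represented by $K'_{j'}$. A shape of a limit is a compatible collection of shapes. By the Yoneda lemma their representing families form a diagram, and we take its colimit.
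\end{proof}

An example is the operation $\Part\,Z=\sum_{\psi:\Phi}Z^{[\psi]}$ of partial elements.

\begin{definition}
A \emph{familial modality} is a familial operation $L$ with a natural transformation $\eta:Z\to LZ$ and, compatibly with substitution, a filling operation on $LZ$ for each type $Z$, such that $(L,\eta)$ is a modality on every universe.
\end{definition}

\subsection{Patch structures}

A \emph{patching system} is a familial operation $F$ with a natural transformation $\theta:F\to\Part$. The extent of $\theta x$ depends only on the shape $j$ of $x$, and we write it $\psi_j$.

\begin{definition}
A \emph{patch structure} on a family $Z$ consists of maps $\patch:FZ\to Z$ and $\linv:J\times Z\times\II\to Z$ such that, for $x$ of shape $j$,
\begin{align*}
\patch\,x&=\theta x\ \text{ on }\psi_j, &
\linv(j,z,0)&=\patch(\kappa(j,z)), &
\linv(j,z,i)&=z\ \text{ on }\psi_j\vee i=1.
\end{align*}
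An \emph{algebra} is a family with homogeneous composition and a patch structure. Morphisms of algebras preserve these operations strictly.
\end{definition}

\begin{proposition}\label{free}
Each family $X$ generates a free algebra $\eta:X\to LX$. The operation $L$ is familial, and $LX$ is a type if $X$ is a type.
\end{proposition}

\begin{proof}
We follow the construction of higher inductive types in~\cite{CHM}; see also~\cite{Swan}. For $\gamma$ in $\Gamma(c)$, a \emph{raw tree} at $\gamma$ is inductively a leaf $\eta x$ with $x$ in $X\gamma$, or a node of one of the following forms.
\begin{center}
\begin{tabular}{lll}
node & side condition & arity, a presheaf over $\yo c$\\ \hline
$\hcomp(\epsilon,\psi,u)$, with $\epsilon\in\{0,1\}$ & $\psi\neq\top$ & $[\psi\vee i=\epsilon]\subseteq \yo c\times\II$\\
$\patch(j,u)$ & $\psi_j\neq\top$ & $K_j$\\
$\linv(j,r,u)$, with $r\in\II(c)$ & $\psi_j\neq\top$ and $r\neq0,1$ & $\yo c$
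\end{tabular}
\end{center}
Here $u$ assigns a raw tree $u_k$ at $\gamma f$ to each element $k$ of the arity lying over $f:c'\to c$.

A leaf is restricted as in $X$. To restrict a node, we restrict its label and reindex $u$. If the side condition then fails, which is decidable, we return instead the value that the equations of an algebra prescribe. This value is one of the $u_k$, except when $r$ becomes $0$, where it may be a $\patch$ node with subtrees among the $u_k$.

A tree is \emph{well formed} if $u_kg=u_{kg}$ holds at all its nodes. By induction, well formed trees are closed under restriction, and restriction is functorial on them. They form the family $LX$, and the nodes make it an algebra. A map from $X$ to an algebra extends uniquely to a morphism by recursion on trees, naturality being proved simultaneously. The construction commutes with substitution, and $L\Unit$ is small.

Fix a well formed tree $t$ in $(L\Unit)(c)$. A raw tree of shape $t$ is a labelling of the small set of leaves of $t$ by elements $x_l$ of $X$. The two sides of each equation $u_kg=u_{kg}$ have the same shape, since $t$ is well formed. They are thus equal exactly if corresponding labels are equal. This is a small set of equations $x_lg'=x_{l'}$ that depends only on $t$. Hence $L$ is familial.

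If $X$ is a type, applying $L$ to its transport maps gives transport for $LX$. So $LX$ is a type by~\ref{A}.
\end{proof}

When $J$ is empty we write $RX$ for $LX$. It is the free family with homogeneous composition on $X$.

\subsection{Presentations}

Let $\MM$ be a class of types closed under substitution, equivalence, dependent sums and path types.

\begin{definition}
A patching system $F$ \emph{presents} $\MM$ if the following conditions hold.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Every type with a patch structure is in $\MM$.
\item\label{P2} Let $Z$ be in $\MM$, over any $\Gamma$, and let $x$ be a section of $FZ$ of shape $j$. Then there are sections $z$ of $Z$ and $w$ of $F(Z^\II)$ with $F(\ev_0)\,w=x$ and $F(\ev_1)\,w=\kappa(j,z)$.
\end{enumerate}
\end{definition}

In terms of Lemma~\ref{generic}, condition~\ref{P2} says that every map $K_j\to Z$ is homotopic to a constant map.

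\begin{lemma}\label{lift}
Assume that $F$ presents $\MM$. Let $W$ be a type over $\Gamma$ with a patch structure, and let $Y$ be a type in $\MM$ over $\Gamma.W$. Then $Z=\sum_WY$ has a patch structure that is preserved by the first projection.
\end{lemma}

\begin{proof}
The type $Z$ is in $\MM$ by~\ref{P1}. We first show that $\kappa$ is a homotopy equivalence from $\Delta'=\Gamma.(J\times Z)$ to $\Delta=\Gamma.FZ$ over $\Gamma\times J$. Apply~\ref{P2} to the generic element $x$ over $\Delta$. We obtain $p:FZ\to Z$ and $w$, and $i\mapsto F(\ev_i)\,w$ is a homotopy over $J$ from $x$ to $\kappa(j,px)$. If we substitute $\kappa(j,z)$ for $x$, then $w$ becomes a section over $\Delta'$ of $F(\Path(z,p\kappa(j,z)))$. This path type is in $\MM$, so it has a section by~\ref{P2}. This is the second homotopy.

Let $M_Z$ be the mapping cylinder obtained by gluing $\Delta'\times\II$ to $\Delta$ along $\kappa$ at $i=0$. Let $\partial M_Z\to M_Z$ be the cofibration classified by $\psi_j\vee i=1$. A patch structure on $Z$ is a map $M_Z\to\Gamma.Z$ over $\Gamma$ with a prescribed restriction to $\partial M_Z$.

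The inclusion $\Delta'\to M_Z$ at $i=1$ is a trivial cofibration, since $\kappa$ is a homotopy equivalence. So is its restriction to the extent $\psi_j$, since the homotopies are over $J$. The map $\Delta'\to\partial M_Z$ is a pushout of this restriction. By 2-out-of-3, $\partial M_Z\to M_Z$ is a trivial cofibration. We can therefore lift $M_Z\to M_W\to\Gamma.W$ along the fibration $\Gamma.Z\to\Gamma.W$, with the prescribed values on $\partial M_Z$.
\end{proof}

\begin{theorem}\label{presented}
If $F$ presents $\MM$, then the free algebra operation $L$ is a familial modality whose modal types are the members of $\MM$.
\end{theorem}

\begin{proof}
For a type $X$, the type $LX$ is in $\MM$ by~\ref{P1}. Let $Y$ be in $\MM$ over $LX$. The homogeneous composition of $LX$ lifts to $\sum_{LX}Y$ because $Y$ is a type, and its patch structure lifts by Lemma~\ref{lift}. Since $LX$ is free, every element of $\prod_{x:X}Y(\eta x)$ extends strictly to a section of $Y$.

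If $X$ is in $\MM$, this gives a retraction of $\eta$. Applied to path types of $LX$, it shows that the retraction is an inverse. Conversely, if $\eta$ is an equivalence then $X$ is in $\MM$. We thus have an induction principle into families of the form $LP$, and $\eta$ is an equivalence on the path types of $LX$. This is the definition of a modality in~\cite[Section~7.7]{HoTT}.
\end{proof}

\subsection{Examples}\label{examples}

The use of the suspension in the next lemma comes from the construction of localizations in~\cite{RSS}.

\begin{lemma}\label{null}
Let $A$ and $Z$ be types. Assume that for $A'=A$, and for $A'$ the suspension of $A$, we have a map $e:Z^{A'}\times\Part\,A'\to Z$ with $e(h,a)=h\,a$ on the extent of $a$. Then $Z$ is $A$-null.
\end{lemma}

\begin{proof}
For $a:A'$, the path $i\mapsto e(h,[i=1\mapsto a])$ goes from $e(h,[\,])$ to $h\,a$. So $Z\to Z^{A'}$ has a right inverse. For the suspension it also has a left inverse, by evaluation at a pole, and hence it is an equivalence. This means that the maps $\Path(z,z')\to\Path(z,z')^A$ are equivalences, that is, $Z\to Z^A$ is an embedding. An embedding with a right inverse is an equivalence.
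\end{proof}

The first example is nullification at a small family of types $B$ over a small type $N$. We add to the family the suspensions of its members, which does not change the null types, and we take
\[
FZ=\textstyle\sum_{n:N}\Part(Bn)\times Z^{Bn},\qquad\theta(n,b,h)=\Part(h)\,b .
\]
Condition~\ref{P1} is Lemma~\ref{null}, and~\ref{P2} is clear. So every accessible modality is equivalent to a familial one. We use this version of the truncations $\norm{-}_n$.

The second example is a family of descent data operations $D_S$, indexed by a small type $\Cov$, such that $FZ=\sum_{S:\Cov}D_SZ$ is familial. We take $\theta$ to have empty extent. Then $\kappa(S,z)$ is the unit $\eta^Sz$, and $F$ presents the types that are modal for all $D_S$. Indeed,~\ref{P1} holds because a left inverse of $\eta^S$ is an inverse~\cite[Lemma~1.12]{CRS}. For~\ref{P2}, given $u:D_SZ$ we have $z$ with a path from $\eta^Sz$ to $u$. The type $\tilde D_S(\lambda_{z'}\Path(z',z))$ over $D_SZ$ has an element at $\eta^Sz$, hence one at $u$. Pairing gives an element of $D_S(\sum_{z'}\Path(z',z))$ over $u$, and $w$ is its image in $D_S(Z^\II)$.

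This applies to the operations $D_S$ attached to a small family of covering sieves in~\cite[Section~3.4]{CRS}, and to the cobar operation $D$ of~\cite{CRS,CHS}. By their definition, a descent datum is a small collection of elements subject to equations between restrictions.

\section{Closure properties}

\subsection{Joins}

Let $L_n$ be familial modalities indexed by a small set. In this subsection a type is \emph{connected} if it is $L_n$-connected for all $n$. A type over $\Gamma$ is \emph{complete} if, after any substitution $\Delta\to\Gamma$, it is null for every connected type over $\Delta$, of any size. Complete types are closed under substitution, equivalence, dependent sums and path types. We show that this large collection of conditions has a presentation.

Let $GZ=\prod_nL_nZ$, with the induced map $\eta:Z\to GZ$. For $o:GZ$ we write $\fib(o)=\sum_{z:Z}\Path(\eta z,o)$. We define operations $F_k$ by
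\[
F_0Z=\Part\,Z,\qquad F_{k+1}Z=\textstyle\sum_{o:GZ}F_k(\fib(o)).
\]
The projection $\fib(o)\to Z$ induces $p_k:F_{k+1}Z\to F_kZ$.

\begin{definition}\label{F}
An element of $FZ$ is a sequence of elements $x_k:F_kZ$ and $w_k:F_k(Z^\II)$ such that
\[
F_k(\ev_0)\,w_k=x_k,\qquad F_k(\ev_1)\,w_k=p_k\,x_{k+1}.
\]
The map $\theta:FZ\to\Part\,Z$ sends it to $x_0$.
\end{definition}

Note that $w_k$ is in $F_k(Z^\II)$ and not in $(F_kZ)^\II$. The leaves of $x_k$ and $p_kx_{k+1}$ agree only up to paths, but their shapes agree strictly.

\begin{lemma}
The operations $F_k$ and $F$ are familial.
\end{lemma}

\begin{proof}
We use Lemma~\ref{closure}. The operation $G$ is a small product of familial operations. Assume that $F_k$ is familial. Then $F_{k+1}Z$ is isomorphic to the family of pairs $(o,y)$ in $GZ\times F_k(Z\times(GZ)^\II)$ such that
\[
F_k(\ev_0\circ\pi_2)\,y=F_k(\eta\circ\pi_1)\,y,\qquad F_k(\ev_1\circ\pi_2)\,y=\kappa(j,o),
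\]
where $j$ is the shape of $y$. This is a finite limit of composites of familial operations. Likewise $F$ is a countable limit of such composites.
\end{proof}

\begin{proposition}\label{key1}
A type with a patch structure for $F$ is complete.
\end{proposition}

\begin{proof}
Let $A$ be connected. The contractions of the types $L_nA$ give $o:GA$ and a section $s:A\to\fib(o)$ of the projection. Given $a:\Part\,A$, we put
\[
x_0=a,\qquad x_{k+1}=(o,F_k(s)\,x_k).
\]
Then $p_kx_{k+1}=x_k$, so we can take for $w_k$ the image of $x_k$ under the constant path map $A\to A^\II$. This defines a section $\sigma:\Part\,A\to FA$ of $\theta$.

If $Z$ has a patch structure, then $e(h,a)=\patch(F(h)(\sigma a))$ is equal to $h\,a$ on the extent of $a$. The suspension of $A$ is also connected, so $Z$ is $A$-null by Lemma~\ref{null}. The same argument applies after any substitution.
\end{proof}

\begin{proposition}\label{key2}
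Complete types satisfy~\ref{P2} for $F$.
\end{proposition}

\begin{proof}
Let $Z$ be complete over $\Gamma$ and let $x$ be a section of $FZ$. Its shape $j$ is a sequence of maps $j_k:\Gamma\to F_k\Unit$ with $p_kj_{k+1}=j_k$. Let $H_k$ be the family over $\Gamma$ given by Lemma~\ref{generic} for $F_k$ and $j_k$.

The identity of $H_{k+1}$ corresponds to a section $(o_k,y_k)$ of $F_{k+1}H_{k+1}$. Here $o_k$ is a section of $GH_{k+1}$. The section $y_k$ has shape $j_k$, so it is a map $H_k\to\fib(o_k)$. We thus get
\[
\iota_k:H_k\to H_{k+1}\qquad\text{and a homotopy from $\eta\circ\iota_k$ to the constant map $o_k$.}
\]
By naturality, $p_k$ is precomposition with $\iota_k$. Hence, for any family $Y$, a section of $FY$ of shape $j$ is a sequence of maps $h_k:H_k\to Y$ with homotopies from $h_k$ to $h_{k+1}\circ\iota_k$.

Using~\ref{B}, we choose types $B_k$ over $\Gamma$ and trivial cofibrations $u_k:\Gamma.H_k\to\Gamma.B_k$ over $\Gamma$. We extend $u_{k+1}\circ\iota_k$ along $u_k$ to a map $\bar\iota_k:B_k\to B_{k+1}$. The type $\Path(\eta(\bar\iota_kb),G(u_{k+1})\,o_k)$ over $\Gamma.B_k$ has a section over $\Gamma.H_k$, and so it has a section. It follows that each map $L_n\bar\iota_k$ is homotopic to a constant map.

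Let $B$ be the sequential colimit of the types $B_k$, as a higher inductive type. We claim that $B$ is connected. The colimit over $k$ of the types $L_nB_k$ is contractible, since every transition map factors through $\Unit$ up to homotopy. For an $L_n$-modal type $Y$ we then have, with homotopy limits and compatibly with constant maps,
\[
Y^B\ \simeq\ \lim_kY^{B_k}\ \simeq\ \lim_kY^{L_nB_k}\ \simeq\ Y .
\]
This proves the claim.

The maps $u_k$ and the constructors of $B$ define a section $b$ of $FB$ of shape $j$. Write $x$ as a sequence of maps $h_k:H_k\to Z$ with homotopies. We extend first the maps and then the homotopies along the trivial cofibrations $u_k$. They define $h:B\to Z$, and $F(h)\,b=x$ by the strict computation rules. Since $Z$ is $B$-null, we have a section $z$ of $Z$ and a homotopy $\alpha:B\to Z^\II$ from $h$ to the constant map $z$. We take $w=F(\alpha)\,b$.
\end{proof}

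The type $B$ in this proof may be as large as $\Gamma$. This does not matter, because only $F$ occurs in the definition of the modality.

\begin{theorem}\label{join}
The complete types are presented by $F$. They are the modal types of a familial modality $L$, and a type is $L$-connected exactly if it is $L_n$-connected for all $n$. The modality $L$ is the join of the $L_n$ among all modalities, ordered by inclusion of modal types.
\end{theorem}

\begin{proof}
Propositions~\ref{key1} and~\ref{key2} and Theorem~\ref{presented} give $L$. The rest follows from~\ref{C}. A connected type is $L$-connected by the definition of completeness. Each $L_n$-modal type is complete, so an $L$-connected type is connected. If all $L_n$-modal types are modal for a modality $L'$, then $L'$-connected types are connected, and hence complete types are $L'$-modal.
\end{proof}

Taking a single modality, we get a converse to Theorem~\ref{presented}.

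\begin{corollary}\label{converse}
The modal types of any familial modality have a presentation. \qed
\end{corollary}

\subsection{Universes}

We write $\UU_L$ for the type of $L$-modal types in a universe $\UU$. For a general lex modality there is a problem of size in showing that $\UU_L$ is modal~\cite[Proposition~A.2]{CRS}. It is solved in~\cite{RSS} for accessible modalities and in~\cite{CRS} for descent data operations. A familial modality is not given in either form, so we need another argument.

\begin{lemma}\label{retract}
Let $Y$ be a type and $X$ a $\UU$-small family over $\Gamma$. Assume given $s:Y\to X$ and $r:X\to Y$ with $r\circ s$ homotopic to the identity. Then $Y$ is equivalent to a type in $\UU$.
\end{lemma}

\begin{proof}
The map $r$ extends to $RX$, so we may assume that $X$ has homogeneous composition. We split the idempotent as in~\cite{Shulman16}, working in the model of presheaves over $\Gamma$. Let
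\[
Q=\textstyle\sum_{x:\mathbb{N}\to X}\prod_k\Path(s(r\,x_{k+1}),x_k).
\]
This family is $\UU$-small and has homogeneous composition. It is equivalent to the homotopy limit of the tower that alternates $r$ and $s$. Hence it is equivalent to the homotopy limit of the tower of maps $r\circ s$, which is $Y$.

It remains to see that $Q$ is a type. Given a filling problem in $Q$ of extent $\psi\vee i=0$, we fill its image in $Y$ and map the result back to $Q$. On the given extent, the result is connected to the given partial element by a homotopy of the equivalence. For each $i$ we correct it by homogeneous composition. The other direction is symmetric.
\end{proof}

\begin{theorem}\label{univ}
If $L$ is a lex familial modality, then $\UU_L$ is $L$-modal for every universe $\UU$.
\end{theorem}

\begin{proof}
We work in the context of a connected type $A$, in any universe, and of a family $X:A\to\UU_L$. The type $Y=\prod_AX$ is modal. For $a:A$ the map $a:\Unit\to A$ is connected, since $L$ is lex. So evaluation $Y\to X\,a$ is an equivalence. The inverses form a map $g:\sum_AX\to Y$.

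Let $o$ be the center of $LA$. Let $X'$ be the family of elements $u$ of $L(\sum_AX)$ such that $L(\pi_1)\,u=o$. At each stage $o$ is a map $K_t\to A$ with $K_t$ small, and an element of $X'$ is a section of $X$ along this map. So $X'$ is isomorphic to a $\UU$-small family. We define $s:Y\to X'$ and $r:X'\to Y$ by
\[
s\,y=L(\lambda_a(a,y\,a))\,o,\qquad r\,u=\eta_Y^{-1}(L(g)\,u).
\]
The map $\lambda_a\,g(a,y\,a)$ is homotopic to the constant map $y$. Its image under $L$ is thus homotopic to the constant map $\eta\,y$, and we get a path from $r(s\,y)$ to $y$.

By Lemma~\ref{retract}, $Y$ is equivalent to some $Y_X:\UU_L$. We have $Y_X\simeq X\,a$ for all $a$. If $X$ is constant with value $T$, we also have $Y_X\simeq T^A\simeq T$. By univalence, $X\mapsto Y_X$ is an inverse of $\UU_L\to\UU_L^A$. So $\UU_L$ is null for all connected types, and it is modal by~\ref{C}.
\end{proof}

\subsection{Meets}

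The following statement is purely type-theoretic. Together with~\cite[Proposition~1.14]{CRS}, it shows that \cite[Theorem~1.15]{CRS} holds for any family of descent data operations, filtered or not. For the corresponding classical fact about $\infty$-toposes, see~\cite{ABFJ}.

\begin{proposition}\label{unfiltered}
Let $L_n$ be any family of modalities such that each $\UU_{L_n}$ is $L_n$-modal. Then the type of those $X:\UU$ that are modal for all $L_n$ is itself modal for all $L_n$.
\end{proposition}

\begin{proof}
Call this type $V$. It is a subtype of $\UU_{L_n}$. Let $A$ be $L_n$-connected. Since $\UU_{L_n}$ is $A$-null, it is enough to show that $Y:\UU_{L_n}$ is in $V$ whenever the constant family $\lambda_{a:A}Y$ takes values in $V$. This holds because $Y\simeq\prod_{a:A}Y$ and modal types are closed under products.
\end{proof}

\begin{corollary}\label{lattice}
Familial modalities are closed under meets and joins indexed by small sets. So are lex familial modalities. The modality of the second example of Subsection~\ref{examples} is lex.
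\end{corollary}

\begin{proof}
The disjoint union of the presentations of Corollary~\ref{converse} presents the intersection of the classes of modal types. This gives meets, and Theorem~\ref{join} gives joins. A join of lex modalities is lex by~\ref{C} and the description of its connected types. A modality whose universes of modal types are modal is lex~\cite[Proposition~A.2]{CRS}. The remaining claims thus follow from Proposition~\ref{unfiltered}, whose hypothesis is given by Theorem~\ref{univ} for meets and by~\cite[Proposition~1.14]{CRS} for the example.
\end{proof}

In particular, each model in the theorem of the introduction is given by a lex familial modality. For those of~\cite{CHS}, it is the meet of $D$ and a nullification, and it is lex as a composite of lex reflections.

\section{Model associated to a lex familial modality}

Let $L$ be a lex familial modality, and let $F$ present its modal types.

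\subsection{Type formers}

\begin{theorem}\label{model}
The $L$-modal types form a model of univalent type theory. Each of its universes is closed under natural numbers, $W$-types and the higher inductive types of~\cite{CHM}, such as pushouts and truncations.
\end{theorem}

\begin{proof}
A type of the new model is a type with a proof that it is modal. The unit type, dependent sums, dependent products and path types are inherited. The types $\UU_L$ are modal by Theorem~\ref{univ}, and they are univalent because being modal is a proposition.

For a (higher) inductive type we proceed as in~\cite[Section~1.5]{CRS}, adding $\patch$ and $\linv$ to its constructors. The resulting family $W$ is built from trees as in Proposition~\ref{free}. It lies in the universe of its parameters, since the new nodes have small labels and arities. We extend the recursive definition of transport $\tau$ from~\cite{CHM} by
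\[
\tau(\patch\,x)=\patch(F(\tau)\,x),\qquad\tau(\linv(j,z,i))=\linv(j,\tau z,i).
\]
These clauses respect the boundary equations, by naturality of $\theta$ and $\kappa$. So $W$ is a type, and it is modal by~\ref{P1}. When we eliminate into a modal family, Lemma~\ref{lift} supplies the methods for the two new constructors. The computation rules for the original constructors hold strictly.

Some of the witnesses above come from factorizations, which do not commute with substitution. We construct each of them once, in the generic context of its hypotheses, and obtain all instances by substitution. We form these contexts using a universe that contains all universes of the object theory.\footnote{For an object theory with an infinite cumulative hierarchy, this requires the hierarchy of the metatheory to continue past $\omega$. The additional universes serve only to make these choices uniformly.}
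\end{proof}

\subsection{A model structure}

A \emph{fiber type} of a map of presheaves $X\to Y$ is a type $B$ over $Y$ with a weak equivalence $X\to Y.B$ over $Y$, in the sense of~\ref{B}. It exists and is unique up to equivalence. We call the map an \emph{$L$-equivalence} if $B$ is $L$-connected. The next result is in the spirit of Bousfield and Friedlander~\cite{BF}.

\begin{theorem}\label{quillen}
Presheaves carry a Quillen model structure with the cofibrations of~\ref{B}, with the $L$-equivalences as weak equivalences, and with the projections of $L$-modal types as fibrations.
\end{theorem}

\begin{proof}
We first check 2-out-of-3. Given $X\to Y\to Z$, choose a type $C$ over $Z$ with a trivial cofibration $Y\to Z.C$ over $Z$, and a fiber type $B$ of $X\to Z.C$. Then $\sum_CB$ is a fiber type of $X\to Z$. By right properness, the restriction of $B$ to $Y$ is a fiber type of $X\to Y$. It is connected exactly if $B$ is, since proofs extend along trivial cofibrations. We conclude by~\ref{C} applied to $\sum_CB\to C\to\Unit$.

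A type is modal and connected exactly if it is contractible. So the trivial fibrations are those of~\ref{B}, and it remains to construct the other weak factorization system.

Let $f:X\to Y$, and choose a fiber type $B$ such that $X\to Y.B$ is a trivial cofibration. The composite $X\to Y.LB$ is an $L$-equivalence. Factoring it as a cofibration followed by a trivial fibration, we write $f$ as a cofibration that is an $L$-equivalence, followed by the projection of a modal type.

Assume that $f$ is a cofibration and an $L$-equivalence. Let $T$ be a modal type over $Y$ with a section $t$ over $X$. Then $t$ extends to a map $B\to T$, which is homotopic to a constant map $t'$. So $t'$ is a section over $Y$ that is homotopic to $t$ over $X$. Homogeneous composition on the extent of $f$ turns it into a strict extension of $t$.

Conversely, assume that $f$ lifts against modal types. Then it is a cofibration, and $X\to Y.LB$ extends to a section $o$ of $LB$. The type $\Path(\eta b,o)$ has a section over $X$, hence over $Y.B$, and so $B$ is connected. Finally, a map that lifts against all such $f$ is a retract, over its codomain, of the right factor above. It is therefore the projection of a modal type.
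\end{proof}

As a first application, we confirm the expectation stated in~\cite[Section~5]{CRS}.

\begin{corollary}
Let $L$ be the cobar modality $D$ on cubical presheaves over a category $\CC$, with the constant cofibration classifier. The weak equivalences of Theorem~\ref{quillen} are the levelwise weak equivalences. The fibrations are the maps that lift against the cofibrations which are levelwise trivial cofibrations.
\end{corollary}

\begin{proof}
Evaluation at an object $X$ of $\CC$ preserves cofibrations and fibrations. Its right adjoint sends $T$ to $Y\mapsto T^{\CC(X,Y)}$, and this preserves fibrations by pointwise filling. So evaluation preserves trivial cofibrations, and hence fiber types. A type is $D$-connected exactly if it is levelwise contractible~\cite[Propositions~3.6 and~3.8]{CRS}.
\end{proof}

\section{Hypersheaves}

\subsection{A model with Whitehead's principle}

Let $\Sh$ be a lex familial modality, whose modal types we call \emph{sheaves}. The \emph{homotopy sheaves} of a type $A$ are $\Sh\norm{A}_0$ and, for $n\geqslant1$ and a variable $a:A$, the groups $\Sh\norm{\Omega^n(A,a)}_0$.

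Let $L_nA=\Sh\norm{A}_n$. This operation is familial by Lemma~\ref{closure}. Since $\Sh$ preserves $n$-types, $L_n$ is the reflection onto the $n$-truncated sheaves. These are closed under dependent sums, so $L_n$ is a modality. We let $\Hy$ be the join of the $L_n$, and we call its modal types \emph{hypersheaves}. The following result contains the theorem of the introduction.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The modality $\Hy$ is lex and familial. Hypersheaves thus form a model of univalent type theory with higher inductive types, and they are the fibrations of a Quillen model structure.
\item Every hypersheaf is a sheaf, and every $n$-truncated sheaf is a hypersheaf.
\item The model of hypersheaves satisfies Whitehead's principle.
\item Any lex modality satisfying (ii) and (iii) has the same modal types as $\Hy$.
\item A map between closed types is a weak equivalence of this model structure exactly if it induces isomorphisms on all homotopy sheaves.
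\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $a,b:A$, the type $\norm{\Path(a,b)}_n$ is equivalent to a path type of $\norm{A}_{n+1}$. As $\Sh$ is lex, $L_n\Path(a,b)$ is equivalent to a path type of $L_{n+1}A$. By Theorem~\ref{join}, path types of $\Hy$-connected types are then $\Hy$-connected. So $\Hy$ is lex, and Theorems~\ref{model} and~\ref{quillen} apply.

(ii) The modality $\Sh$ is an upper bound of the $L_n$, and $\Hy$ is the least one.

(iii) By (ii), the $n$-truncation in the model of hypersheaves is equivalent to $L_n$. Let $A$ be a hypersheaf, in any context, with a proof that all its truncations are contractible. Applying this proof to the numerals, we see that $A$ is $L_n$-connected for all $n$. It is thus both $\Hy$-connected and $\Hy$-modal, and hence contractible.

(iv) Let $M$ be such a modality. By (ii) it is an upper bound of the $L_n$, so hypersheaves are $M$-modal, and the $n$-truncation of $M$-modal types is $L_n$. If $A$ is $\Hy$-connected, then $L_nMA\simeq L_nA$ is contractible for all $n$. So $MA$ is contractible by (iii). By~\ref{C}, $M$-modal types are hypersheaves.

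(v) A map $f:A\to B$ is an $\Hy$-equivalence exactly if its fibers are $L_n$-connected for all $n$. The fiber of $\Sh f$ over $\eta b$ is the sheafification of the fiber of $f$ over $b$. Also, a family of modal propositions over $\Sh B$ holds as soon as it holds at all $\eta b$. The condition therefore says that $\Sh f$ is $n$-connected in the sheaf model for all $n$. By~\cite[Section~8.8]{HoTT}, read in that model, this means that $\Sh f$ is bijective on components and on all homotopy groups. Again it is enough to consider base points $\eta a$. Since $\Sh$ is lex, these components and groups are the homotopy sheaves.
\end{proof}

By (ii), the two models have the same universes of $n$-types, the same natural numbers, and the same sums, products and truncations of $n$-types. Any statement built from these has the same meaning in both. Independence results of this kind obtained from sheaf models therefore persist in the presence of Whitehead's principle. For instance, the counterexample of~\cite[Section~3.5]{CRS} concerns a sequence of sets, and we get the following.

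\begin{corollary}
There is a constructive model of univalent type theory with higher inductive types in which Whitehead's principle holds and countable choice does not. \qed
\end{corollary}

\subsection{A sheaf which is not a hypersheaf}

We check that the new model can differ from the old one, adapting an example from~\cite[Appendix~A]{DHI}. Let $\CC$ be the poset with elements $X_k,U_k,V_k$ for $k\geqslant0$, generated by $X_{k+1}<U_k<X_k$ and $X_{k+1}<V_k<X_k$. The covers are the maximal sieves and the sieves $S_k$ on $X_k$ generated by $U_k$ and $V_k$.

\begin{proposition}\label{fails}
The sheaf model of~\cite{CRS} over this site does not satisfy Whitehead's principle.
\end{proposition}

\begin{proof}
Let $E_k$ be the type $K(\mathbb{Z},k)$ of the base model, with base point $*$ and equivalences $e_k:E_k\to\Omega E_{k+1}$. We define a levelwise fibrant presheaf by
\[
P(X_k)=E_k,\qquad P(U_k)=\textstyle\sum_{x:E_{k+1}}\Path(*,x),\qquad P(V_k)=\Unit .
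\]
The restriction from $X_k$ to $U_k$ is $x\mapsto(*,e_kx)$. The restrictions to $X_{k+1}$ are the first projection and the base point. The family $DP$ is a type~\cite[Proposition~3.4]{CRS}, and the proof of~\cite[Proposition~3.8]{CRS} shows that $P\to DP$ is a levelwise equivalence. So $A=DDP$ is a $D$-modal type that is levelwise equivalent to $P$.

Unfolding the definitions gives $D_SA\cong(DA)^{[S]}$, where $[S]$ is the proposition defined by the sieve $S$. Levelwise equivalences between $D$-modal types are equivalences~\cite[Theorem~3.11]{CRS}. So $A$ is a sheaf provided that $A\to A^{[S_k]}$ is an equivalence at $X_k$. The type-theoretic join of the propositions represented by $U_k$ and $V_k$ is levelwise equivalent to $[S_k]$. Hence $A^{[S_k]}(X_k)$ is the homotopy pullback of $A(U_k)\to A(X_{k+1})\leftarrow A(V_k)$. This is $\Omega E_{k+1}$, and the comparison map is $e_k$. Thus $A$ is a sheaf.

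The type $A$ and its iterated path types are contractible at the levels $U_k$ and $V_k$. Their propositional truncations in the sheaf model are therefore inhabited on a cover of each object, and so they hold, by~\cite[Proposition~3.13 and Theorem~3.11]{CRS}. All truncations of $A$ in the sheaf model are then contractible. But $A$ is not contractible, since $A(X_0)\simeq\mathbb{Z}$.
\end{proof}

\section{Related and future work}

Proposition~\ref{key2} uses a sequence of maps each of which becomes constant after applying a modality. This is reminiscent of van Doorn's construction of propositional truncation~\cite{vanDoorn}. It explains why $\omega$ steps are enough even when covers are infinite: we never need the colimit to be closed under infinitary operations. The approach of~\cite{AB,Milner} uses instead the homotopy limit of the Postnikov tower, and needs a form of countable choice to control it. In Definition~\ref{F}, the strict compatibility of shapes makes the required choices part of the data.

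Our construction uses strict equality and families that are not types. It does not define hypercompletion inside homotopy type theory, and we do not know whether this is possible without choice. We also do not claim that $\Hy$ is accessible in the sense of~\cite{RSS}, since the families $K_j$ need not come from a single type over $J$. Theorems~\ref{univ} and~\ref{model} show that accessibility is not needed in order to obtain a model.

Finally, as in~\cite{CRS}, sheaves of sets take their values in the sets of the base cubical model. Theorem~\ref{main} is thus Joyal's theorem relative to that model. Its comparison with the classical theory of simplicial sheaves depends on the choice of the base, and we have not addressed it here.

\end{document}
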